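\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Sp}{\mathbb S^2_+}
\newcommand{\Gp}{\mathcal G_+}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Desingularization of a vortex pair on a sphere]
{A short proof of the desingularization of a vortex pair on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li and Wang obtained stable rotating solutions of the Euler equation
on the sphere that concentrate at a pair of opposite point vortices, by
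maximizing the energy-impulse functional over rearrangement classes. We
give a shorter proof of their results under the same hypotheses. The main
assertion, that the vortex core has diameter $O(\eps)$, is deduced from
H\"older's inequality, a comparison of two areas, and the triangle
inequality for the metric $\ln(1+|\x-\y|/\eps)$. No estimate of the
kinetic energy inside the core is needed. Existence, the monotone profile
and stability all follow from one compactness statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and notations}

A point vortex is an idealization of a small region of intense vorticity
in a two-dimensional ideal fluid. To desingularize a relative equilibrium
of point vortices is to find nearby relative equilibria of the Euler
equation whose vorticity is a function. One approach solves a semilinear
elliptic equation for the stream function; see \cite{SV} for planar
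domains and \cite{SZ} for the sphere. Another maximizes the energy over a
class of vorticities; see \cite{T,EM,W,WZ}. The second approach also gives
stability, by an argument of Burton \cite{B05}.

Cao, Li and Wang \cite{CLW} applied the second approach to a vortex pair
on the sphere. Their main step is to show that a maximizer whose support
has area $O(\eps^2)$ must have support of diameter $O(\eps)$. For this they
follow Turkington \cite{T}, whose method rests on an upper bound for the
kinetic energy inside the vortex core. The purpose of this paper is to
reprove the theorems of \cite{CLW} by a more elementary argument in which
that bound plays no part.

We use the following notations.
\begin{itemize}
\item $\Sph\subset\mathbb R^3$ is the unit sphere, $N=(0,0,1)$, and
$\Sp=\{\x\in\Sph\mid x_3>0\}$. The area element is $d\sigma$, and $|U|$ is
the area of a set $U$. Unless otherwise indicated, integrals and norms
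$\|\cdot\|_p$ are taken over $\Sp$. We write $p'=p/(p-1)$ and
$\dist_p(f,\mathcal A)=\inf_{g\in\mathcal A}\|f-g\|_p$.
\item $\x'=(x_1,x_2,-x_3)$, and $\mathsf R_\theta$ is the rotation by the
angle $\theta$ about the polar axis. For a tangent vector $\mathbf q$ at
$\x$, we put $J\mathbf q=\mathbf q\times\x$.
\item $|\x-\y|$ is the distance in $\mathbb R^3$, and
$D_r(\x)=\{\y\in\Sph\mid|\x-\y|<r\}$. This cap has height $r^2/2$, so
\begin{equation}\label{area}
|D_r(\x)|=\pi r^2\qquad(0<r\le2).
\end{equation}
The geodesic disk of radius $r\le\pi$ is $B_r(\x)=D_{2\sin(r/2)}(\x)$.
\item The Dirichlet Green operator of $-\Delta$ on $\Sp$ is
\begin{equation}\label{green}
\Gp v(\x)=\frac1{2\pi}\int\ln\frac{|\x'-\y|}{|\x-\y|}\,v(\y)\,d\sigma .
\end{equation}
For $v\in L^p(\Sp)$ with $p>1$, this formula defines a continuous function
on all of $\Sph$. If $v\ge0$, then $\Gp v\ge0$ on $\Sp$ and $\Gp v\le0$
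elsewhere, because $|\x'-\y|^2-|\x-\y|^2=4x_3y_3$.
\item The rearrangement class $\mathcal R_f$ of $f$ consists of the
measurable functions $g$ on $\Sp$ with $|\{g>s\}|=|\{f>s\}|$ for all
$s\in\mathbb R$.
\end{itemize}

\subsection{Euler equation on a sphere}

When the vorticity $\omega$ is odd with respect to the equatorial plane,
the Euler equation on $\Sph$ reduces to
\begin{equation}\label{euler}
\partial_t\omega+J\nabla\Gp\omega\cdot\nabla\omega=0\quad\text{on }\Sp .
\end{equation}
Define the energy and the impulse by
\[
E(v)=\frac12\int v\,\Gp v\,d\sigma,\qquad I(v)=\int x_3v\,d\sigma .
\]
Sufficiently smooth solutions satisfy, for all $t$,
\begin{equation}\label{cons}
E(\omega(t))=E(\omega(0)),\qquad I(\omega(t))=I(\omega(0)),\qquad
\omega(t)\in\mathcal R_{\omega(0)};
\end{equation}
see \cite{CG}. Given $\lambda\in\mathbb R$, put
\[
\mathcal E=E-\lambda I,\qquad \psi_v=\Gp v-\lambda x_3 .
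\]
The rotating vorticity $v(\mathsf R_{-\lambda t}\x)$ is a weak solution of
\eqref{euler} when
\begin{equation}\label{weak}
\int v\,J\nabla\psi_v\cdot\nabla\xi\,d\sigma=0
\qquad\forall\,\xi\in C_c^\infty(\Sp).
\end{equation}

\subsection{Point vortices on a sphere}

A point vortex of strength $\kappa>0$ at $\x\in\Sp$, paired with one of
strength $-\kappa$ at $\x'$, moves according to
\[
\frac{d\x}{dt}=-\frac{\kappa}{2\pi}\frac{\x'\times\x}{|\x-\x'|^2}
=\frac{\kappa}{4\pi x_3}\,N\times\x .
\]
The pair therefore turns about the polar axis with angular speed $\lambda$
when $x_3=\kappa/(4\pi\lambda)$. This is the motion to be desingularized.

\subsection{Main results}

The following three theorems are due to Cao, Li and Wang \cite{CLW}.

\begin{theorem}[Existence]\label{thmE}
Let $1<p<\infty$, $\lambda\in\mathbb R$, $\varrho\in L^p(\Sp)$ and
$\mathcal R=\mathcal R_\varrho$. Put
\[
M=\sup_{\mathcal R}\mathcal E,\qquad
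\mathcal M=\{v\in\mathcal R\mid\mathcal E(v)=M\}.
\]
\begin{itemize}
\item[(i)] The set $\mathcal M$ is nonempty.
\item[(ii)] Each $v\in\mathcal M$ satisfies $v=\phi_v(\psi_v)$ a.e.\ on
$\Sp$, for some nondecreasing $\phi_v:\mathbb R\to[-\infty,+\infty]$.
\item[(iii)] If $p\ge4/3$, each $v\in\mathcal M$ satisfies \eqref{weak}.
\end{itemize}
\end{theorem}

\begin{theorem}[Stability]\label{thmS}
Let $\mathcal M$ be as above. Given $\eta>0$, there is $\delta>0$ such that
every map $\omega:\mathbb R\to L^p(\Sp)$ obeying \eqref{cons}, and in
particular every sufficiently smooth solution of \eqref{euler}, satisfies
\[
\dist_p(\omega(0),\mathcal M)<\delta\quad\Longrightarrow\quad
\dist_p(\omega(t),\mathcal M)<\eta\quad\forall\,t\in\mathbb R .
\]
\end{theorem}

Now fix $\kappa,K>0$. For $0<\eps\le\pi/2$, let $\varrho_\eps\in L^p(\Sp)$
satisfy
\begin{itemize}
\item[(H1)] $\varrho_\eps\ge0$, and $\varrho_\eps=0$ a.e.\ outside
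$B_\eps(N)$;
\item[(H2)] $\int\varrho_\eps\,d\sigma=\kappa$;
\item[(H3)] $\eps^{2/p'}\|\varrho_\eps\|_p\le K$.
\end{itemize}

\begin{theorem}[Limiting behavior]\label{thmL}
Let $1<p<\infty$ and $\lambda>0$, and assume {\rm(H1)--(H3)}. Let
$\mathcal M_\eps$ be the set of maximizers of $\mathcal E$ on
$\mathcal R_\eps=\mathcal R_{\varrho_\eps}$. For $v\in\mathcal M_\eps$,
write $\mathbf X_v=\kappa^{-1}\int\x\,v\,d\sigma$.
\begin{itemize}
\item[(i)] Each $v\in\mathcal M_\eps$ has a vortex core: an open set
$O_v\subset\Sp$ such that $v>0$ a.e.\ on $O_v$ and $v=0$ a.e.\ on
$\Sp\setminus O_v$.
\item[(ii)] There is $C=C(p,\kappa,K,\lambda)$ such that
$|\x-\mathbf X_v|<C\eps$ for all $v\in\mathcal M_\eps$ and $\x\in O_v$.
\item[(iii)] If $v_\eps\in\mathcal M_\eps$ and
$\mathbf X_{v_\eps}\to\hat\x$ along a sequence $\eps\to0$, then
\[
\hat x_3=\min\Big\{1,\frac{\kappa}{4\pi\lambda}\Big\}.
\]
\end{itemize}
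\end{theorem}

\begin{remark}
In \cite{CLW}, (ii) is written as $O_v\subset B_{C\eps}(\mathbf X_v)$.
Since $\mathbf X_v$ lies inside the sphere, we state it with the Euclidean
distance, which is also the form proved there. The point of $\Sph$ nearest
to $\mathbf X_v$ is $\mathbf X_v/|\mathbf X_v|$, so (ii) places $O_v$
within geodesic distance $\pi C\eps$ of that point.
\end{remark}

The substance of Theorem \ref{thmL} is (ii). In \cite{CLW}, as in the
planar works \cite{W,WZ}, it is reached through Turkington's method. One
first bounds the Lagrange multiplier crudely, so that a truncation of
$\psi_v$ vanishes on the boundary. Integration by parts and Sobolev
inequalities on the core then bound the energy of the truncation. This
gives a sharp bound for the multiplier, and a splitting of the potential
into near and far parts gives the diameter. In recent work on related
problems, Jeong, Qin and Woo \cite{JQW} bound the core energy with
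Talenti's comparison principle, while Abe, Jeong, Qin and Zhan \cite{AJQZ}
combine Steiner symmetry, a local lower bound on the mass, and a
free-energy estimate.

Our proof uses a single auxiliary function, the mean distance $h(\x)$ from
$\x$ to the vorticity in the metric $\ln(1+|\x-\y|/\eps)$. Up to a bounded
error, the stream function is a multiple of $h(\x')-h(\x)$, so it changes
by $O(1)$ over distances $\eps$. The core is too small to cover a cap of
radius $\eps$. Hence the stream function is nearly maximal at some point
\emph{outside} the core, and therefore at every point inside. This says
that $h$ is bounded on the core, and the triangle inequality bounds the
diameter. The argument involves no derivatives and gives an explicit
constant.

Several ingredients are borrowed. The test function in Lemma \ref{lower}
and the comparison in Subsection \ref{location} go back to \cite{T} and
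appear in \cite{CLW}, and the short proof of Theorem \ref{thmL}(i) is that
of \cite{CLW}. The identity $\ln r=\ln(1+r)-\ln(1+1/r)$ is a standard tool
for planar Schr\"odinger--Poisson systems \cite{CW}, and bounding a
function on a thin set by its oscillation is a familiar device in free
boundary problems. The ideas of Sections \ref{secE} and \ref{secS} (strict
convexity, rearranging within a level set, area-preserving variations,
stability from compactness) are Burton's \cite{B87,B05}. We arrange them so
that one inequality, Lemma \ref{HL}, does the work for which \cite{CLW}
quotes three of his results. No result of the papers just discussed is
assumed.

Section \ref{secP} collects the standard facts we need. Theorems
\ref{thmE}, \ref{thmS} and \ref{thmL} are proved in Sections \ref{secE},
\ref{secS} and \ref{secL}. Section \ref{secR} treats a rotating sphere.

\section{Preliminaries}\label{secP}

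Fix $1<p<\infty$. We use the following facts from elliptic theory
\cite[Chapters 7 and 9]{GT}, which apply to $\Sp$ by stereographic
projection onto a disk. The operator $\Gp$ is bounded from $L^p$ to
$W^{2,p}\cap W^{1,p}_0$, and $-\Delta\Gp v=v$. The space $W^{2,p}$ embeds
compactly in $C(\overline{\Sp})$, continuously in $W^{1,2}$, and
continuously in $W^{1,4}$ if $p\ge4/3$. The first and second derivatives of
a $W^{2,p}$ function vanish a.e.\ on each of its level sets.

It follows that $\mathcal E$ is weakly sequentially continuous on $L^p$,
and is bounded and Lipschitz on bounded sets. Also
$E(v)=\frac12\|\nabla\Gp v\|_2^2>0$ for $v\ne0$. Since the kernel in
\eqref{green} is symmetric,
\begin{equation}\label{expand}
\mathcal E(w)=\mathcal E(v)+\int(w-v)\psi_v\,d\sigma+E(w-v).
\end{equation}

For $f\in L^1(\Sp)$, let $f^*$ be a nondecreasing function on $(0,2\pi)$
with the same distribution as $f$. We define $f^*(0)$ and $f^*(2\pi)$ as
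the one-sided limits, which may be infinite. We quote one fact about
rearrangements.

\begin{lemma}[Ryff \cite{R}; see also {\cite[Chapter 2, \S7]{BS}}]
For every bounded measurable function $\psi$ on $\Sp$, there is a
measure-preserving map $T:\Sp\to(0,2\pi)$ such that $\psi=\psi^*\circ T$
a.e.
\end{lemma}

We call any such $T$ a \emph{sorting map} for $\psi$. The next lemma is the
Hardy--Littlewood inequality with an error term, proved by the usual
duality argument.

\begin{lemma}\label{HL}
Let $T$ be a sorting map for a bounded function $\psi$, and let
$\varrho,f_0\in L^p(\Sp)$. Then $w=\varrho^*\circ T$ belongs to
$\mathcal R_\varrho$, and
\[
\int(f-w)\psi\,d\sigma\le\|\psi\|_\infty\dist_1(f_0,\mathcal R_\varrho)
\qquad\forall\,f\in\mathcal R_{f_0}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $T$ preserves measure. Put
$m(r)=|\{\varrho<r\}|$ and $F(s)=\int_0^s\psi^*(m(r))\,dr$. Then $F$ is
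Lipschitz with constant $\|\psi\|_\infty$. For $0<t<2\pi$, we have
$m(r)\ge t$ if $r>\varrho^*(t)$, and $m(r)\le t$ if $r<\varrho^*(t)$. Hence
\[
(s-\varrho^*(t))\,\psi^*(t)\le F(s)-F(\varrho^*(t))
\qquad\forall\,s\in\mathbb R .
\]
Take $s=f(\x)$ and $t=T(\x)$, and integrate. For any
$g\in\mathcal R_\varrho$, this gives
\[
\int(f-w)\psi\,d\sigma\le\int\big(F(f)-F(w)\big)d\sigma
=\int\big(F(f_0)-F(g)\big)d\sigma\le\|\psi\|_\infty\|f_0-g\|_1 .\qedhere
\]
\end{proof}

\section{Existence}\label{secE}

In this section and the next, the notation is that of Theorem \ref{thmE}.
Since $\mathcal R$ is bounded in $L^p$, the number $M$ is finite.

\begin{proposition}[Compactness]\label{comp}
Suppose that $\dist_p(f_n,\mathcal R)\to0$, $v_n\in\mathcal R_{f_n}$ and
$\mathcal E(v_n)\to M$. Then a subsequence of $\{v_n\}$ converges in $L^p$
to some $v\in\mathcal M$. Moreover, $v=\varrho^*\circ T$ a.e.\ for
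\emph{every} sorting map $T$ for $\psi_v$.
\end{proposition}

\begin{proof}
We have $\|v_n\|_p=\|f_n\|_p\to\|\varrho\|_p$. A subsequence therefore
converges weakly to some $v$, and $\mathcal E(v)=M$. Let $T$ be a sorting
map for $\psi_v$, and put $w=\varrho^*\circ T\in\mathcal R$. Applying Lemma
\ref{HL} to $v_n$ and letting $n\to\infty$, we get
$\int(v-w)\psi_v\,d\sigma\le0$. By \eqref{expand},
\[
M\ge\mathcal E(w)\ge M+E(w-v).
\]
Thus $v=w$, and so $v\in\mathcal M$. Finally $\|v_n\|_p\to\|v\|_p$, so the
convergence is strong by the uniform convexity of $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}(i)]
Apply Proposition \ref{comp} to a maximizing sequence $v_n=f_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}(ii)]
Let $v\in\mathcal M$ and $\psi=\psi_v$. Proposition \ref{comp}, with
$v_n=f_n=v$, shows that $v=\varrho^*\circ T$ for every sorting map $T$ for
$\psi$. Fix one such $T$, and put
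\[
\alpha(s)=|\{\psi<s\}|,\qquad\beta(s)=|\{\psi\le s\}|,\qquad
\phi_v(s)=\varrho^*\Big(\frac{\alpha(s)+\beta(s)}2\Big).
\]
The function $\phi_v$ is nondecreasing.

Suppose that $\alpha(s)<\beta(s)$, which happens for at most countably many
$s$. Then $\psi^*=s$ on the interval $(\alpha(s),\beta(s))$. Let $\tau$
reflect this interval about its midpoint and fix all other points. Then
$\tau\circ T$ is another sorting map, so $\varrho^*\circ\tau=\varrho^*$
a.e. Being monotone, $\varrho^*$ is constant on the interval, with value
$\phi_v(s)$.

Every $t\in(0,2\pi)$ lies in $[\alpha(s),\beta(s)]$ for $s=\psi^*(t)$.
Hence $\varrho^*(t)=\phi_v(\psi^*(t))$, except possibly at the endpoints of
the countably many intervals above. Composing with $T$ gives
$v=\phi_v(\psi)$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}(iii)]
Let $v\in\mathcal M$, $\psi=\psi_v$ and $\xi\in C_c^\infty(\Sp)$. The flow
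$\Theta_t$ of $J\nabla\xi$ preserves area, so
$v\circ\Theta_{-t}\in\mathcal R$. By \eqref{expand} and $E\ge0$, the
function $t\mapsto\int v\,(\psi\circ\Theta_t)\,d\sigma$ has a maximum at
$t=0$. The identity
\[
\psi\circ\Theta_t-\psi=\int_0^t(J\nabla\xi\cdot\nabla\psi)\circ\Theta_s\,ds
\]
holds for smooth functions. By density it holds in $L^4$ for our
$\psi\in W^{1,4}$, and the integrand is continuous in $s$ with values in
$L^4$. As $v\in L^{4/3}$, we may differentiate at $t=0$ to obtain
$\int v\,J\nabla\xi\cdot\nabla\psi\,d\sigma=0$. This is \eqref{weak},
because $J$ is skew-symmetric.
\end{proof}

\section{Stability}\label{secS}

\begin{proof}[Proof of Theorem \ref{thmS}]
If the theorem fails, there are $\eta>0$, maps $\omega_n$ obeying
\eqref{cons}, and times $t_n$ such that $f_n=\omega_n(0)$ and
$v_n=\omega_n(t_n)$ satisfy
\[
\dist_p(f_n,\mathcal M)\to0,\qquad\dist_p(v_n,\mathcal M)\ge\eta .
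\]
By \eqref{cons}, $v_n\in\mathcal R_{f_n}$ and
$\mathcal E(v_n)=\mathcal E(f_n)$. The latter tends to $M$, since
$\mathcal E$ is Lipschitz on bounded sets. Proposition \ref{comp} now gives
a subsequence of $\{v_n\}$ converging to an element of $\mathcal M$, a
contradiction.
\end{proof}

\section{Limiting behavior}\label{secL}

Assume the hypotheses of Theorem \ref{thmL}, and fix $v\in\mathcal M_\eps$.
By (H1) and (H2), $d\nu=\kappa^{-1}v\,d\sigma$ is a probability measure.

\subsection{Lagrange multiplier and vortex core}

\begin{proof}[Proof of Theorem \ref{thmL}(i)]
Put $\mu=\inf\{s\mid\phi_v(s)>0\}\in[-\infty,+\infty]$ and
\begin{equation}\label{core}
O_v=\{\x\in\Sp\mid\psi_v(\x)>\mu\}.
\end{equation}
This set is open. Since $0\le v=\phi_v(\psi_v)$, we have $v>0$ a.e.\ on
$O_v$ and $v=0$ a.e.\ on $\{\psi_v<\mu\}$. At almost every point of
$\{\psi_v=\mu\}$,
\[
0=-\Delta\psi_v=v-2\lambda x_3=\phi_v(\mu)-2\lambda x_3 .
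\]
Apart from a null set, this level set thus lies on one circle of latitude,
so it has area zero.
\end{proof}

\subsection{Lower bound of the stream function}

In this subsection we assume $\eps\le1$. Since $1+s+t\le(1+s)(1+t)$ for
$s,t\ge0$, the function
\[
d_\eps(\x,\y)=\ln\Big(1+\frac{|\x-\y|}{\eps}\Big)
\]
is a metric on $\Sph$. For $\x\in\Sph$, define
\[
h(\x)=\int d_\eps(\x,\y)\,d\nu(\y),\qquad
u(\x)=\frac{2\pi}{\kappa}\Gp v(\x).
\]
Then $0\le h\le\ln(3/\eps)$. Integrating the triangle inequality against
$\nu$ gives
\begin{equation}\label{triangle}
|h(\x)-h(\z)|\le d_\eps(\x,\z)\le h(\x)+h(\z)
\qquad\forall\,\x,\z\in\Sph .
\end{equation}

\begin{lemma}\label{approx}
There is $A=A(p,\kappa,K)>0$ such that
\[
\big|u(\x)-\big(h(\x')-h(\x)\big)\big|\le A\qquad\forall\,\x\in\Sph .
\]
\end{lemma}

\begin{proof}
Put $k(\x)=\int\ln(1+\eps/|\x-\y|)\,d\nu(\y)$. From \eqref{green} and
$\ln(r/\eps)=\ln(1+r/\eps)-\ln(1+\eps/r)$, we get
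\[
u(\x)=h(\x')-h(\x)+k(\x)-k(\x').
\]
Now $\ln(1+t)\le\ln2+\max\{\ln t,0\}$ for $t>0$. By H\"older's inequality,
\eqref{area} and (H3),
\begin{align*}
0\le k(\x)&\le\ln2+\frac{\|v\|_p}{\kappa}
\Big(\int_0^\eps\Big(\ln\frac\eps r\Big)^{p'}2\pi r\,dr\Big)^{1/p'}\\
&\le\ln2+\frac K\kappa
\Big(2\pi\int_0^1|\ln s|^{p'}s\,ds\Big)^{1/p'}=:A .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lower}
For every $\x\in O_v$,
\[
u(\x)\ge\ln\frac1{8\eps}-2A-\frac{6\pi\lambda}{\kappa}.
\]
\end{lemma}

\begin{proof}
For $\y,\z\in B_\eps(N)$, we have $|\y-\z|\le2\eps$ and
$|\y'-\z|\ge2\cos1>1$. Hence
$E(\varrho_\eps)\ge\frac{\kappa^2}{4\pi}\ln\frac1{2\eps}$. Since $v$ is a
maximizer and $0\le I\le\kappa$ on $\mathcal R_\eps$, we have
$E(v)\ge E(\varrho_\eps)-\lambda\kappa$. Choose a point $\ba$ at which $u$
is at least its $\nu$-average. Then
\begin{equation}\label{pa}
u(\ba)\ge\int u\,d\nu=\frac{4\pi}{\kappa^2}E(v)
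\ge\ln\frac1{2\eps}-\frac{4\pi\lambda}{\kappa}.
\end{equation}

By (H1) and \eqref{area},
$|O_v|\le|B_\eps(N)|<\pi\eps^2=|D_\eps(\ba)|$. So there is a point
$\bb\in D_\eps(\ba)\setminus O_v$. As
$d_\eps(\ba',\bb')=d_\eps(\ba,\bb)\le\ln2$, Lemma \ref{approx} and the
first inequality in \eqref{triangle} give
\begin{equation}\label{pb}
u(\bb)\ge u(\ba)-2A-2\ln2 .
\end{equation}

Let $\x\in O_v$. If $\bb\in\Sp$, then $\psi_v(\x)>\mu\ge\psi_v(\bb)$ by
\eqref{core}. If $\bb\notin\Sp$, then $u(\x)\ge0\ge u(\bb)$. In both cases
\begin{equation}\label{px}
u(\x)\ge u(\bb)-\frac{2\pi\lambda}{\kappa}.
\end{equation}
Adding \eqref{pa}, \eqref{pb} and \eqref{px} proves the lemma.
\end{proof}

\subsection{Size of vortex core}

\begin{proof}[Proof of Theorem \ref{thmL}(ii)]
Put $L=\ln24+3A+6\pi\lambda/\kappa$, and suppose first that $\eps\le1$. For
$\x\in O_v$, Lemmas \ref{approx} and \ref{lower} give
\[
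h(\x)\le h(\x')-u(\x)+A\le\ln\frac3\eps-u(\x)+A\le L .
\]
By the second inequality in \eqref{triangle}, $d_\eps(\x,\z)\le2L$ for all
$\x,\z\in O_v$. Therefore
\[
|\x-\z|<e^{2L}\eps\qquad\forall\,\x,\z\in O_v .
\]
This also holds for $\eps>1$, because $|\x-\z|\le2$. Since $\nu(O_v)=1$, we
conclude that
$|\x-\mathbf X_v|\le\int|\x-\z|\,d\nu(\z)<e^{2L}\eps$ for all $\x\in O_v$.
\end{proof}

\subsection{Limiting location of vortex cores}\label{location}

\begin{proof}[Proof of Theorem \ref{thmL}(iii)]
The function $W(s)=\frac{\kappa^2}{4\pi}\ln(2s)-\lambda\kappa s$, with
$W(0)=-\infty$, has on $[0,1]$ the unique maximum point
$s_0=\min\{1,\kappa/(4\pi\lambda)\}$. By (ii), the cores $O_{v_\eps}$
shrink to $\hat\x$, so $\hat\x\in\overline{\Sp}$. Fix a rotation $Q$ of
$\Sph$ such that $Q\hat\x$ has third component $s_0$. Extend $v_\eps$ by
zero to $\Sph$, and put $w_\eps=v_\eps\circ Q^{-1}$. For small $\eps$ we
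have $Q(O_{v_\eps})\subset\Sp$, so $w_\eps\in\mathcal R_\eps$ and
$\mathcal E(v_\eps)\ge\mathcal E(w_\eps)$.

In this inequality, the terms with kernel $\ln|\x-\y|$ are finite and
equal, because $Q$ is an isometry. What remains is
$P(v_\eps)\ge P(w_\eps)$, where
\[
P(f)=\frac1{4\pi}\iint\ln|\x'-\y|\,f(\x)f(\y)\,d\sigma_\x\,d\sigma_\y
-\lambda I(f).
\]
As $\eps\to0$, the distance $|\x'-\y|$ tends to $2\hat x_3$ uniformly for
$\x,\y\in O_{v_\eps}$, and to $2s_0$ uniformly for
$\x,\y\in Q(O_{v_\eps})$. Hence $P(v_\eps)\to W(\hat x_3)$, also when
$\hat x_3=0$, and $P(w_\eps)\to W(s_0)$. Thus $W(\hat x_3)\ge W(s_0)$,
which forces $\hat x_3=s_0$.
\end{proof}

\section{Rotating sphere}\label{secR}

We finish by recalling how \cite[Section 6]{CLW} passes to a sphere that
rotates about the polar axis with angular speed $\Omega$. An odd absolute
vorticity $\zeta$ then obeys
\begin{equation}\label{rot}
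\partial_t\zeta+J\nabla(\Gp\zeta-\Omega x_3)\cdot\nabla\zeta=0
\quad\text{on }\Sp .
\end{equation}
The field $J\nabla x_3=N\times\x$ generates the rotations
$\mathsf R_\theta$, and these commute with $\Gp$. So $\omega$ solves
\eqref{euler} if and only if
$\zeta(t,\x)=\omega(t,\mathsf R_{\Omega t}\x)$ solves \eqref{rot}. The
rotations also preserve $E$, $I$ and every rearrangement class, so smooth
solutions of \eqref{rot} satisfy \eqref{cons}. Theorem \ref{thmS} therefore
applies to them. For $p\ge4/3$, Theorem \ref{thmE}(iii) shows that
$v(\mathsf R_{(\Omega-\lambda)t}\x)$ is a weak solution of \eqref{rot} for
every $v\in\mathcal M$.

\end{document}
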